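\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eu}{\epsilon_{H;\mathrm{unif}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An elementary proof of the subcriticality criterion]{An elementary proof of the subcriticality criterion for Schr\"odinger cocycles with trigonometric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
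We give a short, self-contained proof of the criterion of Marx, Shou and Wellens for subcritical behavior of quasi-periodic Schr\"odinger operators with trigonometric potentials. Avila's global theory and the continuity of the Lyapunov exponent, on which the original proof rests, are replaced by the Schwarz lemma and a winding number count.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Write $\T=\R/\Z$. An irrational frequency $\alpha$, a phase $x\in\T$ and an analytic function $v:\T\to\R$ define the quasi-periodic Schr\"odinger operator
\begin{equation}\label{eq_op}
(H_x\psi)_n=\psi_{n-1}+\psi_{n+1}+v(x+n\alpha)\psi_n
\end{equation}
on $\ell^2(\Z)$, whose spectrum $\Sigma$ is the same for all $x$. Such operators model a crystal layer in a magnetic field. The basic example is the almost Mathieu operator, $v(x)=2\lambda\cos(2\pi x)$, which turns from a metal into an insulator as $|\lambda|$ crosses $1$.

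Transitions of this kind are detected by the growth of solutions of $H_x\psi=E\psi$. The vectors $(\psi_n,\psi_{n-1})^{\mathrm T}$ are propagated by the transfer matrices
\[
B_n(z;\alpha)=B(z+(n-1)\alpha)\cdots B(z),\qquad B(z)=\begin{pmatrix}E-v(z)&-1\\1&0\end{pmatrix},
\]
which also make sense for complex phases $z$. The \emph{complexified Lyapunov exponent} is
\[
L(\epsilon;E)=\lim_{n\to\infty}\frac1n\int_\T\log\|B_n(x+i\epsilon;\alpha)\|\ud x .
\]
In Avila's global theory \cite{Avila}, an energy $E\in\Sigma$ is called \emph{subcritical} if $L(\epsilon;E)=0$ for all $\epsilon$ near $0$. The interest of this notion is that subcritical energies carry only absolutely continuous spectrum \cite{AvilaAR1,AvilaAR2}.

From now on $v$ is a trigonometric polynomial,
\begin{equation}\label{eq_v}
v(x)=2\sum_{n=1}^M\bigl(a_n\cos(2\pi nx)+b_n\sin(2\pi nx)\bigr),\qquad \lambda_n:=a_n-ib_n,\quad\lambda_M\ne0,
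\end{equation}
with real $a_n,b_n$, so that $|\lambda_n|=|ia_n-b_n|$. Put
\[
d=\gcd\{n:\lambda_n\neq0\},\qquad m(\epsilon;E)=\min_{x\in\T}|E-v(x+i\epsilon)| .
\]
For $E\in\Sigma$, the \emph{Herman radius} $\epsilon_H$ is the largest $\epsilon\ge0$ with $m(\epsilon;E)=2$. The \emph{uniform Herman radius} $\eu$ is the largest $\epsilon\ge0$ with
\[
\min_{x\in\T}|v(x+i\epsilon)|=4+2\sum_{n=1}^M|\lambda_n| .
\]
Our aim is a simpler proof of the following result of Marx, Shou and Wellens \cite[Theorem 1.1]{MSW}.

\begin{theorem}\label{thm_main}
Let $\alpha$ be irrational and let $v$ be given by \eqref{eq_v}.
\begin{itemize}
\item[(i)] An energy $E\in\Sigma$ is subcritical if
\begin{equation}\label{eq_crit}
2\pi(M-d)\,\epsilon_H<-\log|\lambda_M| .
\end{equation}
More precisely, $L(\epsilon;E)=0$ for
\[
|\epsilon|\le\delta:=\frac{-\log|\lambda_M|-2\pi(M-d)\,\epsilon_H}{2\pi d}.
\]
\item[(ii)] Every $E\in\Sigma$ is subcritical if $2\pi(M-d)\,\eu<-\log|\lambda_M|$.
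\end{itemize}
\end{theorem}

\begin{remark}
In \cite{MSW} both conditions are divided by $2\pi(M-d)$; the form above includes the case $M=d$. The width $\delta$ is not stated there, although their argument yields it too.
\end{remark}

The proof in \cite{MSW}, later adapted to periodic perturbations in \cite{DFG}, ends with a short convexity argument, which we keep. Its weight lies in two theorems of Avila \cite[Theorems 5 and 6]{Avila}: the slopes of $L(\cdot\,;E)$ lie in $2\pi\Z$, and a cocycle whose exponent is positive and locally affine in $\epsilon$ is uniformly hyperbolic. Avila's proofs use the continuity of the Lyapunov exponent in the frequency. This was obtained from large deviation estimates and the avalanche principle \cite{BJ,JKS}, and later from a Brownian motion argument \cite{AJS}. In addition, \cite{MSW} uses continuity at a non-invertible cocycle, and either a cone field or Weyl $m$-functions. Another route to the global theory, through Aubry duality and dual Lyapunov exponents, is due to Ge, Jitomirskaya, You and Zhou \cite{GJYZ}.

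None of these results is used below, and the references serve only as attribution. The main new step is a direct proof that a bounded solution and a positive exponent force a corner in the graph of $L(\cdot\,;E)$. If there were no corner, the Schwarz lemma would keep $\|B_n\|$ comparable to its maximum on an interval of length $12/n$. A bounded solution, however, makes $\|B_n\|$ exponentially smaller than its maximum along a piece of orbit, and this piece has to meet the interval.

Playing smallness along an orbit against analyticity goes back to Jitomirskaya's Lagrange interpolation argument \cite{J99}. The closest precedent we know is \cite[Sec.~2]{AJS}, where Brownian motion is used to rule out such smallness for most $\epsilon$. The $1/q$-periodicity of the trace at rational frequencies, familiar from Chambers' formula \cite{Chambers}, is the source of integer slopes here just as in \cite{Avila}. The difference is that we carry only a winding number from $p/q$ to $\alpha$, so no continuity theorem is needed. For other relations between these slopes and the zeros or winding numbers of determinants, see \cite{HS,WWYZ}.

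Sec.~\ref{sec_herman} deduces Theorem \ref{thm_main} from two propositions, which are proved in Sec.~\ref{sec_corner} and Sec.~\ref{sec_winding}. Sec.~\ref{sec_remarks} records two by-products. Two standard facts are proved in Appendix \ref{app}.

\subsection{Some notation}
We fix $E\in\Sigma$ and abbreviate $L(\epsilon)=L(\epsilon;E)$, $m(\epsilon)=m(\epsilon;E)$ and $B_n(z)=B_n(z;\alpha)$. Phases $z$ lie in $\C/\Z$. Vectors carry the Euclidean norm and matrices the operator norm, and
\[
N_n(\epsilon)=\max_{x\in\T}\|B_n(x+i\epsilon)\| .
\]
An \emph{approximant} is a reduced fraction $p/q$ with $|\alpha-p/q|<q^{-2}$. By Dirichlet's theorem there are approximants with arbitrarily large $q$.

\section{The complex Herman formula}\label{sec_herman}

Let $S$ be the set of $\epsilon\in\R$ such that, for some $z$ with $\im z=\epsilon$, there is a non-zero bounded sequence $(u_n)_{n\in\Z}$ in $\C^2$ with
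\begin{equation}\label{eq_orbit}
u_{n+1}=B(z+n\alpha)u_n .
\end{equation}
Equivalently, $H_z\psi=E\psi$ has a non-zero bounded solution. The following two facts are well known; see Furman \cite{Furman} and Johnson \cite{Johnson}, or Appendix \ref{app}.

\begin{fact}\label{fact_sup}
The functions $\frac1n\log N_n$ are convex and converge pointwise to $L$. The function $L$ is convex, even and non-negative.
\end{fact}

\begin{fact}\label{fact_zero}
For $E\in\Sigma$ one has $0\in S$.
\end{fact}

What we need from the global theory is contained in two propositions, whose proofs we defer to Sec.~\ref{sec_corner} and Sec.~\ref{sec_winding}.

\begin{prop}\label{prop_corner}
If $\epsilon\in S$ and $L$ is differentiable at $\epsilon$, then $L(\epsilon)=0$.
\end{prop}

\begin{prop}\label{prop_winding}
If $\epsilon\notin S$, then $L$ is affine near $\epsilon$, with slope in $2\pi\Z$.
\end{prop}

They give at once the \emph{complex Herman formula} of \cite{MSW}, which refines Herman's lower bound \cite{Herman}.

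\begin{lemma}\label{lem_herman}
For $\epsilon\ge\epsilon_H$ one has $L(\epsilon)=\log|\lambda_M|+2\pi M\epsilon$.
\end{lemma}

\begin{proof}
A bounded solution of $H_{x+i\epsilon}\psi=E\psi$ satisfies $m(\epsilon)\|\psi\|_\infty\le2\|\psi\|_\infty$. Hence $m\le2$ on $S$, and in particular $m(0)\le2$. Since $m$ is continuous and tends to infinity, $\epsilon_H$ is well defined and $m>2$ on $(\epsilon_H,\infty)$. This half-line therefore misses $S$, and $L$ is affine on it by Proposition \ref{prop_winding}.

To identify this affine function, let $\epsilon>\epsilon_H$ and take the solution with $\psi_{-1}=0$, $\psi_0=1$. As in \cite{SS}, induction gives $|\psi_{n+1}|\ge(m(\epsilon)-1)|\psi_n|$ for $n\ge0$. Together with $\|B\|\le1+|E-v|$, this yields
\[
\log(m(\epsilon)-1)\le L(\epsilon)\le\log\Bigl(1+\max_{x\in\T}|E-v(x+i\epsilon)|\Bigr).
\]
Both bounds equal $\log|\lambda_M|+2\pi M\epsilon+o(1)$ as $\epsilon\to\infty$. The formula follows for $\epsilon>\epsilon_H$, and extends to $\epsilon_H$ because a convex function is continuous.
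\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(i) Replacing $v$ by $v(\cdot/d)$ and $\alpha$ by $d\alpha$ does not change $\Sigma$. It replaces $M$, $\epsilon_H$, $\delta$ and $L(\cdot)$ by $M/d$, $d\epsilon_H$, $d\delta$ and $L(\cdot/d)$. So we may assume $d=1$.

Let $\epsilon_0$ be the largest $\epsilon\ge0$ with $L(\epsilon)=L(0)$. Being even and convex, $L$ is constant on $[-\epsilon_0,\epsilon_0]$. At every point $\epsilon>\epsilon_0$ where $L$ is differentiable, we have $L(\epsilon)>0$ and $L'(\epsilon)>0$. Such a point lies outside $S$ by Proposition \ref{prop_corner}, so $L'(\epsilon)\ge2\pi$ by Proposition \ref{prop_winding}. A convex function is the integral of its derivative, whence
\[
L(\epsilon)\ge2\pi(\epsilon-\epsilon_0)\qquad\text{for all }\epsilon\ge0 .
\]
At $\epsilon=\epsilon_H$, Lemma \ref{lem_herman} turns this into
\[
2\pi\epsilon_0\ge-\log|\lambda_M|-2\pi(M-1)\epsilon_H=2\pi\delta>0 .
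\]
Thus $L$ is constant on $[-\delta,\delta]$, and in particular differentiable at $0$. Since $0\in S$, Proposition \ref{prop_corner} shows that the constant is zero.

(ii) Every $E\in\Sigma$ satisfies $|E|\le2+2\sum_n|\lambda_n|$. Hence $m(\epsilon;E)>2$ for $\epsilon>\eu$. This gives $\epsilon_H\le\eu$, and (i) applies.
\end{proof}

\section{Proof of Proposition \ref{prop_corner} -- the Schwarz lemma}\label{sec_corner}

Let $\epsilon\in S$, suppose that $s=L'(\epsilon)$ exists, and write $N_n=N_n(\epsilon)$.

\smallskip
\emph{Step 1: the norm is small along an orbit.} Take $z$ and $(u_n)$ as in \eqref{eq_orbit}, with $\|u_0\|=1$ and $\|u_n\|\le C$. We claim that
\begin{equation}\label{eq_small}
\|B_{j+k}(z-j\alpha)\|\le C(N_j+N_k)\qquad\text{for all }j,k\ge1 .
\end{equation}
The matrix on the left is $XY$, where $X=B_k(z)$ and $Y=B_j(z-j\alpha)$. Note that $Xu_0=u_k$ and $Yu_{-j}=u_0$. Given a unit vector $\xi$, write $Y\xi=au_0+bu_0^\perp$, where $u_0^\perp$ is a unit vector orthogonal to $u_0$. Then $|a|\le N_j$ and, because $\det Y=1$,
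\[
|b|=|\det(u_0,Y\xi)|=|\det(u_{-j},\xi)|\le C .
\]
So $\|XY\xi\|\le|a|\,\|u_k\|+|b|\,\|X\|\le C(N_j+N_k)$, which is \eqref{eq_small}.

\smallskip
\emph{Step 2: the norm is large near its maximum.} Choose $\zeta_n$ with $\im\zeta_n=\epsilon$ and $\|B_n(\zeta_n)\|=N_n$. We claim that for all large $n$,
\begin{equation}\label{eq_large}
\|B_n(\zeta_n+x)\|\ge\tfrac12N_n\qquad\text{for real }x\text{ with }|x|\le6/n .
\end{equation}
Fix $r>0$ so small that the slopes of the chords of $L$ over $[\epsilon-r,\epsilon]$ and $[\epsilon,\epsilon+r]$ differ from $s$ by less than $1/100$. By Fact \ref{fact_sup}, the same is true of $\frac1n\log N_n(\cdot)$ for large $n$. This function is convex, so
\[
N_n(\epsilon+t)\le N_n\,e^{n(st+|t|/100)}\qquad\text{for }|t|\le r .
\]
Consequently, for large $n$ the holomorphic function
\[
F(w)=e^{isw}\,B_n(\zeta_n+w/n)\,/\,N_n
\]
satisfies $\|F(w)\|\le e^{36/100}<2$ on the disc $|w|\le36$, while $\|F(0)\|=1$. The Schwarz lemma gives $\|F(w)-F(0)\|\le3|w|/36$ on this disc. Hence $\|F(w)\|\ge\frac12$ for $|w|\le6$, and taking $w$ real proves \eqref{eq_large}.

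\smallskip
\emph{Step 3: the orbit comes near the maximum.} Let $p/q$ be an approximant with $q$ large, and put $n=3q$. For $0\le l<q$, the point $z-(q+l)\alpha$ is within $1/q$ of $z-q\alpha-lp/q$, and the latter $q$ points are equally spaced on the circle at height $\epsilon$. So there is $j$ with $q\le j<2q$ such that $z-j\alpha$ is within $2/q=6/n$ of $\zeta_n$. By \eqref{eq_large} and \eqref{eq_small},
\[
N_{3q}\le2C(N_j+N_{3q-j})\le4C\max_{q\le k\le2q}N_k .
\]
Take logarithms, divide by $q$ and let $q\to\infty$. Fact \ref{fact_sup} gives $3L(\epsilon)\le2L(\epsilon)$, so $L(\epsilon)=0$. \qed

\section{Proof of Proposition \ref{prop_winding} -- winding numbers}\label{sec_winding}

We begin with a standard compactness argument, in the spirit of \cite{SackerSell}. An \emph{$\eta$-pseudo-orbit at height $\epsilon$} is a sequence $(z_n,u_n)_{n\in\Z}$ in $(\C/\Z)\times\C^2$ such that $1\le\sup_n\|u_n\|<\infty$ and, for all $n$,
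\[
|\im z_n-\epsilon|\le\eta,\qquad\dist(z_{n+1},z_n+\alpha)\le\eta,\qquad\|u_{n+1}-B(z_n)u_n\|\le\eta .
\]

\begin{lemma}\label{lem_compact}
If $\eta$-pseudo-orbits at height $\epsilon$ exist for every $\eta>0$, then $\epsilon\in S$.
\end{lemma}

\begin{proof}
After dividing the vectors by $\sup_n\|u_n\|$ and shifting the index, we may assume $\|u_n\|\le1$ for all $n$ and $\|u_0\|\ge\frac12$. Let $\eta\to0$ along a subsequence on which every $(z_n,u_n)$ converges. The limit is a non-zero bounded solution of \eqref{eq_orbit} at height $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_winding}]
Since $\epsilon\notin S$, there is $\eta>0$ for which no $\eta$-pseudo-orbit at height $\epsilon$ exists. Let $p/q$ be an approximant with $2/q\le\eta$, let $\beta$ lie in the closed interval between $\alpha$ and $p/q$, and let $|\im z-\epsilon|\le\eta$. Then $A=B_q(z;\beta)$ satisfies
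\begin{equation}\label{eq_gap}
\|(A-I)u\|\ge\eta\qquad\text{for all unit vectors }u .
\end{equation}
Otherwise, repeating the $q$ pairs $(z+n\beta,\,B_n(z;\beta)u)$, $0\le n<q$, periodically would produce an $\eta$-pseudo-orbit. Indeed, the error in the phase is at most $|\beta-\alpha|+|q\beta-p|\le2/q$, and the only non-zero error in the vector is $u-Au$.

Consider the entire function
\[
D(z;\beta)=\det(A-I)=2-\tr B_q(z;\beta).
\]
Its modulus is the product of the two singular values of $A-I$. So \eqref{eq_gap} gives $|D|\ge\eta\|A-I\|$ and $\|A\|\le(1+\eta^{-1})\|A-I\|$. Therefore
\begin{equation}\label{eq_comparable}
\frac{\eta^2}{1+\eta}\,\|B_q(z;\beta)\|\le|D(z;\beta)|\le4\,\|B_q(z;\beta)\| .
\end{equation}

In particular $D$ does not vanish, so the loop $\T\ni x\mapsto D(x+it;\beta)$ has the same winding number $W$ about $0$ for all $|t-\epsilon|\le\eta$ and all $\beta$ as above. For $\beta=p/q$, replacing $z$ by $z+p/q$ permutes the factors of $B_q$ cyclically and preserves the trace. Thus $D(\cdot\,;p/q)$ has period $1/q$, and $q$ divides $W$. For $\beta=\alpha$ we obtain
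\[
\frac{\mathrm d}{\mathrm dt}\,\frac1q\int_\T\log|D(x+it;\alpha)|\ud x
=\frac1q\operatorname{Re}\Bigl(i\int_\T\frac{D'(x+it;\alpha)}{D(x+it;\alpha)}\ud x\Bigr)
=-\frac{2\pi W}{q}\in2\pi\Z .
\]
Hence $t\mapsto\frac1q\int_\T\log|D(x+it;\alpha)|\ud x$ is affine on $[\epsilon-\eta,\epsilon+\eta]$, with slope in $2\pi\Z$. By \eqref{eq_comparable}, these functions converge pointwise to $L$ as $q\to\infty$. So $L$ has the same property.
\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\section{Some remarks on the global theory}\label{sec_remarks}

For the almost Mathieu operator with $0<|\lambda|<1$ we have $M=d=1$. Theorem \ref{thm_main} then says that $L(\epsilon;E)=0$ for all $E\in\Sigma$ and $2\pi|\epsilon|\le-\log|\lambda|$. This width is optimal, since $L(\epsilon)\ge\log|\lambda|+2\pi|\epsilon|$ by Lemma \ref{lem_herman} and convexity. In particular, we recover the vanishing of the Lyapunov exponent on the whole spectrum, first proved in \cite{BJ} as a consequence of continuity.

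The proofs of the two propositions use only that $B$ is $1$-periodic and holomorphic in a strip, with determinant $1$. For any such cocycle they show that $L'\in2\pi\Z$ wherever $L'$ exists; at a zero of $L$ this holds simply because $L\ge0$. The one-sided derivatives of a convex function are limits of such values. So Avila's quantization theorem \cite[Theorem 5]{Avila} follows as well.

\appendix

\section{Proof of Facts \ref{fact_sup} and \ref{fact_zero}}\label{app}

\begin{proof}[Proof of Fact \ref{fact_sup}]
Convexity of $\log N_n$ is Hadamard's three lines theorem. Clearly $\liminf\frac1n\log N_n\ge L$. For the converse, fix $\epsilon$ and $k$. Cut the product $B_n$ into blocks of length $k$ and two shorter end pieces, and average over the $k$ possible positions of the cuts. This gives
\[
\log\|B_n(z)\|\le\frac1k\sum_{j=0}^{n-1}\log\|B_k(z+j\alpha)\|+2k\log N_1(\epsilon)\qquad\text{for }\im z=\epsilon .
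\]
Averages of a continuous function along an irrational rotation converge uniformly to its integral. Hence
\[
\limsup_{n\to\infty}\frac1n\log N_n(\epsilon)\le\frac1k\int_\T\log\|B_k(x+i\epsilon)\|\ud x,
\]
and we let $k\to\infty$. As a limit of convex functions, $L$ is convex. It is even because $B(\bar z)=\overline{B(z)}$, and non-negative because $\det B=1$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact_zero}]
For $\eta>0$, the resolvent $G=(H_0-E-i\eta)^{-1}$ has norm $1/\eta$ on $\ell^2(\Z)$, and its matrix is symmetric. The Schur test therefore gives $\sup_n\sum_k|G(n,k)|\ge1/\eta$. So there is a finitely supported $f$ with $\|f\|_\infty\le1$ and $\|Gf\|_\infty\ge1/(2\eta)$. The sequence $\psi=Gf/\|Gf\|_\infty$ satisfies $\|\psi\|_\infty=1$ and $\|(H_0-E)\psi\|_\infty\le3\eta$. Thus $z_n=n\alpha$ and $u_n=(\psi_n,\psi_{n-1})^{\mathrm T}$ form a $3\eta$-pseudo-orbit at height $0$, and Lemma \ref{lem_compact} applies.
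\end{proof}

\end{document}
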